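# The minimax rate of semantic entropy at every judge strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Liu found the minimax risk of estimating semantic entropy from noisy pairwise verdicts when the signal-to-noise ratio λ decays polynomially in the number of answers. They asked whether their rate holds for all small λ. We prove that it holds for all bounded λ, and we determine the different rates that take over for large λ. This gives the sample complexity up to constant factors at every judge strength, including sparse and one-sided judges. For the full simplex we also find the exact risk exponent in the crossover λ ≍ log n.

## 1. Problem, prior work and results

The meanings $Z_1,\dots,Z_n$ of $n$ answers are i.i.d. from a point $\theta$ of the probability simplex $\Theta_K$. Put $W_{ij}=\mathbf 1\{Z_i=Z_j\}$. Given $Z$, we observe independent verdicts
$$A_{ij}\sim\mathrm{Bern}(q+\Delta W_{ij}),\qquad i<j,$$
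where $0\le q<p=q+\Delta\le1$ are known. The target is $H(\theta)=\sum_c h(\theta_c)$, with $h(z)=-z\log z$.

For $0\le s\le K-1$ and $0<\tau<1/(K-s)$, let $\Theta_{K,s}(\tau)$ consist of the $\theta$ with at least $K-s$ coordinates $\ge\tau$. Let $R^*$ be the minimax squared risk over this class. The choice $s=K-1$, $\tau=1/K$ gives all of $\Theta_K$. Define
$$\psi_0(x)=1\wedge x^{-1},\qquad \psi_1(x)=1\wedge x^{-1}\log^2(e+x),\qquad \psi_s(x)=1\wedge x^{-1/s}\quad(s\ge2),$$
and $\psi_{-1}=0$.

### Best previous results

Let $K\ge3$ and $N_0=n^K\Delta^{2K-2}$. Yu and Liu [1, Theorem 1] proved $R^*\lesssim\psi_s(n\wedge N_0)$. They proved a matching lower bound when $q$ is bounded away from 0 and 1 and $n\Delta^2\le n^{-\kappa}$ for a fixed $\kappa>0$. On the same windows they found a sharp local constant.

They left the window $n\Delta^2\le c$ open. As reported in [1, 2], concurrent work settles it for the full simplex with $K=3$. The follow-up papers [2, 3, 4] study other judge models, again with matching rates on polynomial windows. I know of no earlier determination of the rate for $n\Delta^2\to\infty$ when rare meanings are allowed.

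### New results

Put $I=\Delta^2/p\le1$ and $\lambda=nI$. For $a>0$ define
$$\Psi_a=\begin{cases}\psi_s(n\lambda^{K-1}),&\lambda\le1,\\[2pt] n^{-1}+e^{-a\lambda}\psi_s(n)+\lambda^{-2}\psi_{s-1}(1/I),&\lambda>1.\end{cases}$$

**Theorem 1.** Fix $K\ge2$, $s$, $\tau$ and $q_0\in(0,1)$. There are $c,C>0$ such that for all $n\ge2$ and all channels with $q\le1-q_0$,
$$c\,\Psi_C\le R^*\le C\,\Psi_c .$$
The upper bound needs no restriction on $q$. It is attained by one estimator that knows neither $s$ nor $\tau$.

The exponential term comes from $s$ rare meanings hiding behind a common one. The last term comes from $s-1$ rare meanings hiding behind a meaning of mass about $1/\lambda$. The theorem has three direct consequences.

1. **The open window.** For every fixed $C_0$, we have $R^*\asymp\psi_s(n\lambda^{K-1})$ throughout $\lambda\le C_0$. This answers the question in [1], and also covers $q\to0$ and $q=0$.

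2. **Strong judges.** For $\lambda\ge C\log n$, we have $R^*\asymp n^{-1}+\lambda^{-2}\psi_{s-1}(1/I)$. For fixed $q\in(0,1)$ and $\Delta=n^{-\gamma}$ with $0<\gamma<1/2$, this reads
$$R^*\asymp n^{-1}\quad(s\le2),\qquad R^*\asymp n^{-\min\{1,\;2-4\gamma+2\gamma/(s-1)\}}\quad(s\ge3).$$
The bound of [1] is $\psi_s(n)$ here, which is polynomially larger for every $s\ge2$.

3. **Sample complexity.** When we solve $\Psi_a\asymp\varepsilon^2$ for $n$, the constant $a$ affects only a constant factor. For example, for $s\ge2$ and small $\varepsilon$, the least $n$ with $R^*\le\varepsilon^2$ has order
$$\begin{cases}I^{-1}(I\varepsilon^{-2s})^{1/K},&I\le\varepsilon^{2s},\\ \varepsilon^{-2}+I^{-1}\log(eI\varepsilon^{-2s})+(\varepsilon I)^{-1}\psi_{s-1}(1/I)^{1/2},&I>\varepsilon^{2s}.\end{cases}$$

The two risk bounds in Theorem 1 can differ in order only when $1\ll\lambda\lesssim\log n$. I do not determine the risk up to constants in that range. For the full simplex, the next theorem gives its exact exponent.

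**Theorem 2.** Fix $K\ge3$, $s=K-1$, $q\in(0,1)$ and $b>0$. If $n\Delta^2/(q(1-q))=(b+o(1))\log n$, then the minimax risk over $\Theta_K$ is $n^{-\mathcal E(b)+o(1)}$, where
$$\mathcal E(b)=\min\Big\{\frac1{s-1},\ \min_{1\le\nu\le2}\Big[\frac2{s\nu}+b(\nu-1)\Big]\Big\}.$$

For $K\ge4$ this equals $\min\{\frac1{K-1}+b,\frac1{K-2}\}$. For $K=3$ it equals $\frac12+b$ for $b\le\frac14$, then $2\sqrt b-b$ for $\frac14\le b\le1$, and then $1$.

Finally, we remove the polynomial window from the sharp constant of [1].

**Theorem 3.** Fix $K\ge3$, $q\in(0,1)$ and $\theta_0$ with distinct positive coordinates. Suppose $n\Delta^2\to0$, $N_0\to\infty$, $h_n\to0$ and $h_n^2N_0\to\infty$. Then $N_0$ times the minimax risk over $\{\|\theta-\theta_0\|\le h_n\}$ tends to
$$\mathcal V(\theta_0)=\frac{K!}{K^K}(q(1-q))^{K-1}\Big(\int_0^\infty\frac{dt}{\prod_c(t+\theta_{0,c})}\Big)^2 .$$

**Methods and credit.** The lower bounds use the tensorized "less noisy" channel comparison of Polyanskiy and Wu [5, 6]; see also Abbe and Boix [7]. We compare the judge with one that is both erased and noisy. This replaces the score expansions of [1]. The moment-matched pairs, the use of the Jozsa–Mitchison integral [8], and moment projection follow [1]. Lemma 1 uses the interpolation idea of Wu and Yang [9]. Splitting at degree gaps and peeling off large clusters go back to [10, 11].

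Constants depend only on the fixed parameters and may change from line to line.

## 2. From power sums to entropy

For vectors $u,v$ of the same length, at most $K$, write $H(u)=\sum_ch(u_c)$ and
$$P_k(u)=\sum_cu_c^k,\qquad d(u,v)=\max_{1\le k\le K}|P_k(u)-P_k(v)|,\qquad \Pi_u(t)=\prod_c(t+u_c).$$
The coordinates need not sum to one. Define
$$\omega_u(d)=\int_0^1 \Big(1\wedge\frac d{\Pi_u(t)}\Big)dt,\qquad \phi_s(d)=\int_0^1\Big(1\wedge\frac d{t^s}\Big)dt.$$
Both are nondecreasing, and multiplying $d$ by $M\ge1$ multiplies them by at most $M$. For $d\le1$ we have $\phi_0(d)=d$, $\phi_1(d)=d\log(e/d)$, and $\phi_s(d)\asymp d^{1/s}$ for $s\ge2$. Thus $\phi_s(x^{-1/2})^2\asymp\psi_s(x)$.

**Lemma 1.** Let an interval $J\subseteq[0,2]$ contain the coordinates of $u$ and $v$. For smooth $g$,
$$\Big|\sum_cg(u_c)-\sum_cg(v_c)\Big|\lesssim d(u,v)\max_{0\le j\le2K}\sup_J|g^{(j)}|.$$

*Proof.* Interpolate $g$ at the at most $2K$ distinct coordinates. By Newton's divided-difference formula, the interpolant has degree below $2K$ and coefficients bounded by a constant times the displayed maximum. Each $P_k$ with $k<2K$ is a fixed polynomial in $P_1,\dots,P_K$, hence Lipschitz in them on bounded sets. ∎

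Taking $g$ to be $z^k$ times a smooth cutoff gives the *block property*. Suppose the first $j$ coordinates of both vectors are at least $2\gamma$ and the others are at most $\gamma$. Then corresponding blocks are at distance at most $C_\gamma d(u,v)$.

**Lemma 2.** If the coordinates lie in $[0,1]$, then $|H(u)-H(v)|\lesssim\omega_u(d(u,v))$.

*Proof.* Let $d=d(u,v)\le K$, and note that $\omega_u(d)\ge2^{-K}d$. We have
$$h(z)=\int_0^1\log(t+z)\,dt+1-(1+z)\log(1+z).$$
By Lemma 1 it suffices to bound $\int_0^1|\log(\Pi_v/\Pi_u)|$.

Newton's identities give $|\Pi_u-\Pi_v|\le D:=Cd$ on $[0,1]$. If $2D\ge\Pi_u(1)$, then $d\gtrsim1$ and the lemma is trivial. Otherwise let $t_0=\inf\{t\ge0:\Pi_u(t)\ge2D\}$. For $t>t_0$ the integrand is at most $2D/\Pi_u(t)\le1$.

For $t<t_0$, both polynomials satisfy $(t/t_0)^K\le\Pi(t)/\Pi(t_0)\le1$, and their ratio at $t_0$ lies in $[1/2,3/2]$. So the integrand is at most $\log2+K\log(t_0/t)$. The whole integral is therefore at most $(K+1)\omega_u(2D)$. ∎

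## 3. The lower bound in Theorem 1

We use Le Cam's bound: if two members of the class give observation laws within total variation $1/2$, then $R^*$ is at least $1/16$ of their squared entropy difference. By Pinsker's inequality, a Kullback–Leibler divergence (KL) of at most $1/8$ gives total variation at most $1/4$.

### 3.1 Reduction to small connected graphs

Consider $m$ answers carrying i.i.d. pairs $(Z_v,Y_v)$ under each of two hypotheses. Here $Y_v$ is observed side information taking finitely many values. Verdicts are generated from $Z$ as before.

Let $V(t)=t(1-t)$. Suppose a second channel $(\bar q,\bar\Delta)$ and a number $\eta\le1$ satisfy
$$\frac{\Delta^2}{V(q+\Delta t)}\le\eta\,\frac{\bar\Delta^2}{V(\bar q+\bar\Delta t)},\qquad0<t<1.\tag{1}$$
For a connected graph $F$, possibly a single vertex, consider observing $Y$ on its vertices and second-channel verdicts on its edges. Let $D_F$ be the KL divergence between the two laws of this observation.

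**Lemma 3.** The KL divergence between the two laws of $(Y,A)$ is at most $\sum_F\eta^{e(F)}D_F$. The sum runs over connected subgraphs of the complete graph on the $m$ answers, and $e(F)$ counts edges.

If $D_F\le\delta M^{e(F)}$ and $8M\eta m\le1$, then the terms with $e(F)\ge j$ sum to at most $2\delta m(4M\eta m)^j$.

*Proof.* For $x,y\in[0,1]$,
$$\mathrm{KL}\big(\mathrm{Bern}(q+\Delta x)\,\|\,\mathrm{Bern}(q+\Delta y)\big)=\int_y^x\frac{\Delta^2(x-t)}{V(q+\Delta t)}\,dt.$$
By (1), this is at most $\eta$ times the same quantity for the second channel.

Replace one verdict $A_{ij}$ by an observation that is erased with probability $1-\eta$ and is otherwise a second-channel verdict. Apply the chain rule, conditioning on all other observations. Take $x,y$ to be the conditional probabilities of $W_{ij}=1$ under the two hypotheses. The inequality above shows that the replacement cannot decrease KL.

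Replace every verdict in turn. The unerased edges form an Erdős–Rényi graph $G(m,\eta)$ independent of $(Z,Y)$. Given this graph, its components carry independent observations. A given $F$ is a component with probability at most $\eta^{e(F)}$. This proves the first claim.

A connected subgraph with $e$ edges is the image of a vertex-labelled rooted plane tree with $e$ edges: take a spanning tree and add a leaf for each remaining edge. So there are at most $4^em^{e+1}$ such subgraphs. Summing a geometric series proves the second claim. ∎

### 3.2 Moment-matched pairs

Suppose $\theta,\theta'\in\Theta_K$ satisfy $\Pi_{\theta'}=\Pi_\theta+\mu$ with $0<\mu\le1$. Write $P_j,P_j'$ for their power sums. Then
$$\sum_{j\ge1}\frac{(-1)^{j-1}}j(P_j'-P_j)z^j=\log\Big(1+\frac{\mu z^K}{\prod_c(1+z\theta_c)}\Big).$$
On $|z|\le1/2$ the product has modulus at least $1/2$, so the right side has modulus at most $\mu$. Comparing coefficients and using Cauchy's estimate,
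$$P_j'=P_j\quad(j<K),\qquad|P_K'-P_K|=K\mu,\qquad|P_j'-P_j|\le j2^j\mu.\tag{2}$$
Integrating $\log(\Pi_{\theta'}/\Pi_\theta)$ over $[0,T]$ and letting $T\to\infty$ gives the identity of [8],
$$H(\theta')-H(\theta)=\int_0^\infty\log(1+\mu/\Pi_\theta(t))\,dt.\tag{3}$$

**Lemma 4** (cf. [1]). For every small $\mu>0$ there is such a pair in $\Theta_{K,s}(\tau)$ with $H(\theta')-H(\theta)\gtrsim\phi_s(\mu)$.

*Proof.* Fix distinct $y_1,\dots,y_{K-s}>\tau$ with sum one, and disjoint closed intervals in $(\tau,\infty)$ centred at them. Put $\epsilon=(M\mu)^{1/s}$ for a large constant $M$, or $\epsilon=0$ if $s=0$. Let
$$\theta=\big((1-\epsilon s(s+1)/2)\,y,\ \epsilon,2\epsilon,\dots,s\epsilon\big).$$
For small $\mu$, the polynomial $\prod_c(z-\theta_c)$ changes sign across each fixed interval and each interval $[(j-\frac13)\epsilon,(j+\frac13)\epsilon]$, $1\le j\le s$. Its modulus at the endpoints is at least $c\epsilon^s$, or $c$ if $s=0$, with $c$ independent of $M$.

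Adding $(-1)^K\mu$ therefore preserves all $K$ sign changes. It also preserves the sum of the roots. The new roots define $\theta'$.

On $[\epsilon,1]$ we have $\Pi_\theta(t)\lesssim t^s$ and $\mu\le t^s$. So (3) is at least $c\mu\int_\epsilon^1t^{-s}dt\gtrsim\phi_s(\mu)$. ∎

### 3.3 Proof of the lower bound

**The term $1/n$.** Choose a nonuniform point in the interior of the class. The entropy has nonzero derivative in some direction along the simplex. Moving by $c/\sqrt n$ in that direction gives KL at most $1/8$, even if all meanings are observed. Hence $R^*\gtrsim1/n$.

If $p>1-q_0/2$, then $I\ge q_0^2/4$ and $\Psi_1\lesssim1/n$, so we are done. Assume now that $1-p\ge q_0/2$.

Use the second channel $(\bar q,\bar\Delta)=(0,1/2)$. Since $q+\Delta t\ge pt$, the left side of (1) is at most $2I/(q_0t)$. The right side is at least $\eta/(2t)$. So (1) holds with $\eta=4I/q_0$. We apply Lemma 3 only when $mI$ is below a small constant, which ensures its size conditions.

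Below, $F$ has $e$ edges and $k\le e+1$ vertices. A *pattern* is a value of the second-channel verdicts on $F$.

**Small $\lambda$.** Take the pair from Lemma 4, without side information. The probability of a pattern is the expectation of a product of factors $W_{ij}/2$ and $1-W_{ij}/2$. Expand this product. The absolute values of the coefficients sum to at most $(3/2)^e$. Each monomial has as its expectation a product of power sums whose indices total at most $k$.

By (2), the two probabilities of a pattern agree if $k<K$, and always differ by at most $(3/2)^e4^k\mu$. Each is at least $K^{-k}2^{-e}$, because all vertices may have the most likely meaning. Bounding KL by $\chi^2$ gives $D_F\le9^e(16K)^k\mu^2$, and $D_F=0$ if $e<K-1$. Lemma 3 yields a constant $c_1\in(0,1)$ with
$$\mathrm{KL}\lesssim m(mI)^{K-1}\mu^2\qquad\text{whenever }mI\le c_1.\tag{4}$$
Take $m=n$ and $\mu=c\min\{1,(n\lambda^{K-1})^{-1/2}\}$. This proves the lower bound for $\lambda\le c_1$. For $s=0$, the bound $1/n$ covers all larger $\lambda$.

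**Revealing most meanings.** Let $s\ge1$ and $\lambda>c_1$. Put $y=1/(K-s)$ and $\alpha=c_2/\lambda$, where $c_2$ is a small constant; in particular $\alpha\le y-\tau$. For $r\in[0,1]$ and $\vartheta\in\Theta_s$, consider
$$\theta(r,\vartheta)=(y-\alpha r,\ y,\dots,y,\ \alpha r\vartheta)\in\Theta_{K,s}(\tau).$$
Generate the meanings by declaring each answer *hidden* with probability $\alpha$. A hidden answer has meaning 1 with probability $1-r$. Otherwise it is *rare*, with one of the last $s$ meanings drawn from $\vartheta$. The non-hidden answers account for the remaining masses $(y-\alpha,y,\dots,y)$.

Reveal the hidden set and the meanings outside it. The law of this information does not depend on $(r,\vartheta)$. Given it, only two kinds of verdict remain informative:

- the verdicts inside the hidden set;
- for each hidden $v$, the vector $Y_v$ of verdicts between $v$ and the revealed answers of meaning 1.

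If $v$ has meaning 1, then $Y_v$ has a product $\mathrm{Bern}(p)$ law $Q_0$. If $v$ is rare, it has a product $\mathrm{Bern}(q)$ law $Q_1$. The likelihood ratio $L=dQ_1/dQ_0$ satisfies
$$\mathbb E_{Q_0}L^2\le(1+\Delta^2/V(p))^n\le\Lambda:=e^{2\lambda/q_0}.$$

With probability at least $7/8$, the number $m$ of hidden answers satisfies $mI\le8c_2$. It suffices to bound the conditional KL by $1/8$ on that event.

**The term $\lambda^{-2}\psi_{s-1}(1/I)$.** Let $s\ge2$ and $r=1$, so that $Y$ is uninformative. Take $\vartheta,\vartheta'$ from Lemma 4 with $(K,s,\tau)$ replaced by $(s,s-1,1/s)$. By (4), the conditional KL is $O(\mu^2/I)$. With $\mu=c\sqrt I$, the entropy difference is at least $c\alpha\phi_{s-1}(\sqrt I)$, which gives this term.

**The term $e^{-C\lambda}\psi_s(n)$.** Put $r=c\Lambda^{-1/2}n^{-1/(2s)}$.

- For $s\ge2$, use Lemma 4 to fix $\vartheta,\vartheta'\in\Theta_s$ with equal $P_1,\dots,P_{s-1}$ and different entropies. Compare $\theta(r,\vartheta)$ with $\theta(r,\vartheta')$. Their entropies differ by $c\alpha r$.
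- For $s=1$, compare $\theta(r,1)$ with $\theta(0,1)$. Their entropies differ by at least $\alpha r\log(1/r)$.

On $F$, the joint density of $Y$ and a pattern $w$, relative to $Q_0^{\otimes k}$ and counting measure, is
$$\sum_S(1-r)^{k-|S|}\,\mathbb P(w\mid\text{the rare set is }S)\prod_{v\in S}rL(Y_v).$$
Under both hypotheses the term $S=\varnothing$ is at least $2^{-k-e}$.

For $s\ge2$, the terms with $|S|<s$ agree under the two hypotheses, because they involve only power sums of $\vartheta$ of order below $s$. For $s=1$, the terms with $S=\varnothing$ differ by at most $kr$. Since $r^2\Lambda\le1$, in both cases the densities differ by at most $2^{k+1}(r^2\Lambda)^{s/2}$ in $L^2(Q_0^{\otimes k})$, for each $w$. Hence
$$D_F\le4^{e+1}8^k(r^2\Lambda)^s.$$
Lemma 3 bounds the conditional KL by $Cn(r^2\Lambda)^s\le1/8$. Therefore
$$R^*\gtrsim\lambda^{-2}\Lambda^{-1}\psi_s(n)\ge e^{-C\lambda}\psi_s(n).$$
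This also covers $c_1<\lambda\le1$, and completes the lower bound. ∎

## 4. The upper bound in Theorem 1

Let $x$ be the vector of empirical proportions of the meanings. Concavity gives $|h(z)-h(t)|\le|z-t|\log(e/t)$ for $z\in[0,1]$ and $t\in(0,1]$. Since $\operatorname{Var}x_c\le\theta_c/n$, it follows that $\mathbb E(H(x)-H(\theta))^2\lesssim1/n$. Also, $K-s$ coordinates of $x$ exceed $\tau/2$ except with probability $O(1/n)$.

Our estimators are bounded. After renaming $\tau$, it therefore suffices to **fix the meanings**, with $x_1\ge\dots\ge x_K$ and $x_{K-s}\ge\tau$, and to estimate $H(x)$ with risk $O(\Psi_c)$.

### 4.1 Unbiased estimates of functions of class size

Put $X_{uv}=(A_{uv}-q)/\Delta$ for $u\ne v$, and $X_{vv}=1$. Then $X_{uv}$ has mean $W_{uv}$ and variance at most $1/I$.

Let $R$ be a set of $m$ answers and let $f$ be smooth on $[0,1]$. Let $\tilde f$ be the multilinear polynomial that equals $f(m^{-1}\sum_uw_u)$ on $\{0,1\}^R$. Define
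$$f_v=\tilde f\big((X_{uv})_{u\in R}\big).$$

**Lemma 5.** Let $z$ be the fraction of $R$ that shares the meaning of $v$. If all $\operatorname{Var}X_{uv}\le1/I'$, then $\mathbb Ef_v=f(z)$ and
$$\operatorname{Var}f_v\le\sum_{j=1}^m\frac1{j!\,(mI')^j}\sup_{\zeta\in[0,1],\,|\zeta-z|\le j/m}f^{(j)}(\zeta)^2.\tag{5}$$
Moreover, $\operatorname{Var}\sum_vf_v\le2\sum_v\operatorname{Var}f_v$.

*Proof.* Expand $f_v$ in the independent centred variables $X_{uv}-W_{uv}$. The constant term is $f(z)$. A coefficient of degree $j$ is a $j$-th finite difference of $f$, with step $1/m$, along a progression containing $z$. It therefore equals $m^{-j}f^{(j)}(\zeta)$ for some $\zeta$ as in (5).

Distinct monomials are orthogonal, and at most $m^j/j!$ have degree $j$. This gives (5). Each nonconstant monomial occurs in at most two of the $f_v$, which gives the last claim. ∎

Take $R=[n]$, $I'=I$ and $N=n\min\{\lambda,\lambda^{K-1}\}$. For $k\le K$, averaging $f_v$ over $v$ with $f(z)=z^{k-1}$ gives an unbiased estimate $\hat P_k$ of $P_k(x)$, with variance $O(1/N)$.

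We also need statistics that suppress the noise from common meanings. Put $\ell=e^{-16K}\lambda$. When $\ell\ge1$, define
$$g_k(z)=z^k\big[1-(1-e^{-\ell z^2})^{2K}\big],\qquad M_k(y)=\sum_cg_k(y_c),\qquad\sigma(y)^2=\frac1n\sum_cy_ce^{-\ell y_c^2/2}.$$
Averaging $f_v$ with $f(z)=g_k(z)/z$ gives an unbiased estimate $\hat M_k$ of $M_k(x)$. We claim that
$$\operatorname{Var}\hat M_k\lesssim\sigma(x)^2.\tag{6}$$

Indeed, $f$ is a fixed linear combination of the functions $z^{k-1}e^{-r\ell z^2}$, $r=1,\dots,2K$. For $\zeta\in[0,1]$ and complex $w$, we have $\operatorname{Re}(\zeta+w)^2\ge\zeta^2/2-3|w|^2$. So $|f(\zeta+w)|\lesssim e^{7Kj-\ell\zeta^2/2}$ on the circle $|w|=\sqrt{j/\ell}$. Cauchy's estimate and $j!\le j^j$ give
$$\frac{f^{(j)}(\zeta)^2}{j!\,\lambda^j}\lesssim e^{-2Kj-\ell\zeta^2}.$$
If $|\zeta-z|\le j/n$, then $\ell\zeta^2\ge\ell z^2/2-j$, because $\ell,j\le n$. Summing (5) proves (6).

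### 4.2 The base estimator

Choose a decreasingly ordered $y\in\Theta_K\cap n^{-1}\mathbb Z^K$ that minimizes
$$\Gamma(y)=\sqrt N\max_{k\le K}|\hat P_k-P_k(y)|+\frac1{\sigma(y)}\max_{k\le K}|\hat M_k-M_k(y)|,$$
omitting the second term if $\ell<1$. Output $H(y)$. Put $L_0=2400K^4$.

**Proposition 6.** For estimating $H(x)$, the base estimator has risk

1. $O(\psi_s(N))$ for every $\lambda$;
2. $O(n^{-1}+e^{-c\lambda}\psi_s(n))$ if $1<\lambda\le L_0\log n$.

*Proof.* Let $\xi=1+\Gamma(x)$. The variance bounds give $\mathbb E\xi^2\lesssim1$. Since $\Gamma(y)\le\Gamma(x)$,
$$d:=d(x,y)\le2\xi/\sqrt N,\qquad|M_k(x)-M_k(y)|\le\xi(\sigma(x)+\sigma(y)),\tag{7}$$
the latter when $\ell\ge1$. As $\Pi_x(t)\gtrsim t^s$, Lemma 2 bounds the error by $C\xi\phi_s(N^{-1/2})$. This proves part 1.

Part 1 implies part 2 if $s=0$ or $\lambda$ is bounded. So let $s\ge1$ and let $\lambda$ exceed a large constant. Put $\epsilon=n^{-1/2}$, so that $d\le2\xi\epsilon/\sqrt\lambda$. We show that
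$$|H(x)-H(y)|\lesssim\xi\big(\epsilon+e^{-c\lambda}\phi_s(\epsilon)\big).\tag{8}$$

The power-sum map is continuous and injective on the compact set of ordered vectors. Hence $y_{K-s}<\tau/2$ forces $d\gtrsim1$, and then (8) is trivial. Assume $y_{K-s}\ge\tau/2$, and put
$$\rho=\max\{x_{K-s+1},y_{K-s+1}\}.$$

*First bound.* Apply Lemma 2 at the vector that attains $\rho$. Its polynomial is at least $c(t+\rho)t^{s-1}$, so
$$|H(x)-H(y)|\lesssim\begin{cases}\phi_{s-1}(d/\rho),&s\ge2,\\ d\log(1+1/\rho),&s=1.\end{cases}\tag{9}$$

*Second bound, for $\rho\le1/\lambda$.* Let $x',y'$ be the blocks of the last $s$ coordinates, and $x'',y''$ the remaining blocks. By the block property, both pairs are at distance $O(d)$.

Put $\delta=e^{-\ell\tau^2/8}$. On $[\tau/2,1]$, the derivatives of $g_k$ of orders $0,\dots,2K$ are $O(\delta)$. Lemma 1 gives
$$|H(x'')-H(y'')|\lesssim d,\qquad|M_k(x'')-M_k(y'')|\lesssim\delta d.$$
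For complex $|z|\le2\rho$ we have $|\ell z^2|\le\rho$, and hence $|z^k-g_k(z)|\lesssim\rho^{2K+1}$. By Cauchy's estimate, the derivatives of $z^k-g_k$ of orders $0,\dots,2K$ are $O(\rho)$ on $[0,\rho]$. Lemma 1 and (7) now give
$$d(x',y')\lesssim\xi(\sigma(x)+\sigma(y))+(\delta+\rho)d\lesssim\xi\epsilon\sqrt{\rho+\delta}.$$
By Lemma 2, for either choice of $u\in\{x',y'\}$,
$$|H(x)-H(y)|\lesssim\xi\epsilon+\xi\,\omega_u\big(\epsilon\sqrt{\rho+\delta}\big),\qquad\text{where }\omega_u\le\phi_s.\tag{10}$$

*The case $s\ge2$.* If $\rho\ge n^{-1/(4s)}$, then (9) is $O(\xi n^{-c}\phi_s(\epsilon))$, because $(\frac12-\frac1{4s})/(s-1)>\frac1{2s}$. Since $n^{-c}\le e^{-c\lambda/L_0}$, this gives (8). Otherwise $\rho\le e^{-\lambda/(4sL_0)}\le1/\lambda$, and (10) gives (8).

*The case $s=1$.* There are three ranges.

- If $\rho>1/\lambda$, then (9) is $O(\xi\epsilon\lambda^{-1/2}\log(1+\lambda))=O(\xi\epsilon)$.
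- If $\delta<\rho\le1/\lambda$, take $u=(\rho)$ in (10). Then $\omega_u(\epsilon\sqrt{2\rho})\le\epsilon\sqrt{2\rho}\log(1+1/\rho)\lesssim\epsilon$.
- If $\rho\le\min\{\delta,1/\lambda\}$, use (10) and $\phi_1(\epsilon\sqrt{2\delta})\lesssim e^{-c\lambda}\phi_1(\epsilon)$.

This proves (8). Squaring and taking expectations proves part 2. ∎

### 4.3 Peeling off common meanings

We define the final estimator $\hat H_K$ recursively. It outputs 0 if $K\le1$ or $n\le1$. Otherwise it is the base estimator when $\lambda\le L_0\log n$.

When $\lambda>L_0\log n$, put $\gamma=1/(20K^2)$ and $\hat x_v=n^{-1}\sum_uX_{uv}$, and proceed as follows.

1. Choose $t\in[\frac1{4K},\frac1{2K}]$ with $|\hat x_v-t|>\gamma$ for all $v$.
2. Put $T=\{v:\hat x_v>t\}$ and $\pi=|T|/n$. Let $j$ be the integer nearest to $\sum_{v\in T}1/(n\hat x_v)$.
3. Run the base estimator on $T$ with $j$ meanings, obtaining $\hat H_T$ (zero if $j=1$). Output
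$$h(\pi)+h(1-\pi)+\pi\hat H_T+(1-\pi)\hat H_{K-j}(T^c).$$

Output 0 if no $t$ exists or $j\notin\{1,\dots,K\}$. Nothing here uses $s$ or $\tau$.

We prove the risk bound $O(\Psi_c)$ by induction on $K$, for all $s$ and $\tau$. Proposition 6 covers $\lambda\le L_0\log n$, so assume $\lambda>L_0\log n$.

Since $|X_{uv}-W_{uv}|\le1/\Delta\le1/I$, Bernstein's inequality gives
$$\mathbb P\big(\max_v|\hat x_v-x_{Z_v}|>\gamma\big)\le2ne^{-\lambda\gamma^2/3}\le2/n.$$
Outside this event a valid $t$ exists, because the points within $2\gamma$ of some $x_c$ have total length at most $4K\gamma<1/(4K)$. The set $T$ is then exactly the union of the classes with $x_c>t$, and it contains the largest class. The sum in step 2 is within $4K^2\gamma<1/2$ of the number of these classes, so $j$ is correct.

By the grouping rule for entropy, it remains to bound the errors on $T$ and $T^c$. There are at most $K$ possible correct splits. We bound the risk for each as a deterministic split and add the bounds.

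On $T$, all proportions exceed $1/(4K)$, and $|T|\ge n/K$. Proposition 6(1) with $s=0$ gives risk $O(1/n)$. For the remainder put $m=|T^c|$, $k=K-j$ and $\lambda'=mI$. Its error is zero if $k\le1$ or $m\le1$, so assume $k,m\ge2$.

*Suppose $k>s$.* Then $m\ge\tau n$, and $k-s$ of the remaining proportions are at least $\tau$. Induction with parameters $(k,s,\tau)$ gives $O(\Psi_c)$ after decreasing $c$. If $\lambda'\le1$, this uses $\lambda\asymp\lambda'\asymp1$.

*Suppose $k\le s$.* Use induction with parameters $(k,k-1,1/k)$. The risk on the remainder is multiplied by $(m/n)^2=\lambda'^2/\lambda^2$.

If $\lambda'\le1$, the contribution is at most a constant times
$$\lambda^{-2}\lambda'^2\psi_{k-1}(\lambda'^k/I)\le\lambda^{-2}\psi_{k-1}(1/I),$$
where we used $k/(k-1)\le2$. If $\lambda'>1$, it is at most a constant times
$$\frac m{n^2}+\frac{\lambda'^2e^{-c\lambda'}\psi_{k-1}(m)+\psi_{k-2}(1/I)}{\lambda^2}\lesssim\frac1n+\frac{\psi_{k-1}(1/I)}{\lambda^2}.$$
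Since $\psi_{k-1}\lesssim\psi_{s-1}$, both contributions are $O(\Psi_c)$. Theorem 1 follows. ∎

## 5. Proof of Theorem 2

In this section $n$ is large, and $\preceq$ denotes inequality up to a factor $C(\log n)^C$.

### 5.1 Lower bound

Theorem 1 gives $R^*\ge n^{-1/(s-1)-o(1)}$. For the other term, compare $\theta(r,\vartheta)$ and $\theta(r,\vartheta')$ as in the last step of Section 3.3, now with $r=n^{-\beta}$. Use the second channel $(1/4,1/2)$, for which (1) holds with $\eta=C\Delta^2$.

The side information $Y$ has the same law under both hypotheses. Given $Y$, the hidden answers are rare independently, with probabilities
$$\pi_v=\frac{rL(Y_v)}{1-r+rL(Y_v)}.$$
Each pattern on $F$ has conditional probability at least $4^{-e}$. The two conditional probabilities differ by at most the probability of having $s$ or more rare vertices, which is at most $\sum_{|S|=s}\prod_{v\in S}\pi_v$. Thus $D_F\le8^e4^k(\mathbb E\pi_v^2)^s$.

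For $1\le\nu\le2$,
$$\mathbb E\pi_v^2=\mathbb E_{Q_0}\frac{(rL)^2}{1-r+rL}\le2r^\nu\,\mathbb E_{Q_0}L^\nu\le n^{-\nu\beta+b\nu(\nu-1)/2+o(1)}.$$
The last step holds because each verdict contributes a factor $1+\nu(\nu-1)\Delta^2/(2V(p))+O(\Delta^3)$ to $\mathbb E_{Q_0}L^\nu$.

By Lemma 3 the conditional KL is $O(n(\mathbb E\pi_v^2)^s)$. It tends to zero whenever $2\beta>2/(s\nu)+b(\nu-1)$. The entropy difference has order $n^{-\beta}/\log n$. This proves the lower bound.

### 5.2 Upper bound

Fix $b'\in(0,b)$ and a small $\epsilon>0$. Define
$$2\beta_*=\min_{1\le\nu\le2}\Big[\frac2{s\nu}+b'(\nu-1)\Big],\qquad\kappa(\beta)=\min_{0\le t\le1}\Big[(1-t)\beta+\frac{b't(1+t)}2\Big].$$
The function $\kappa$ is concave, and $\min\{\beta,b'/2\}\le\kappa(\beta)\le\beta$ for $\beta\ge0$. Substituting $\nu=1+t$ shows that $2\beta_*-\kappa(\beta_*)=1/s$. Also $\beta_*\le1/2$.

**Step 1: a pilot estimate.** Order $\theta$ decreasingly and put $\rho=1-\theta_1$, so that $\rho\le1-P_2(\theta)\le2\rho$. Let $\hat\rho$ be one minus the average of $X_{uv}$ over distinct pairs. Apply Hoeffding's inequality to the verdicts and McDiarmid's inequality to the meanings. Except with probability $O(1/n)$,
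$$|\hat\rho-(1-P_2(\theta))|\le n^{-1/2}\log n.$$
The estimator has three branches, which we analyse on this event.

- If $\hat\rho\le n^{-\beta_*}+2n^{-1/2}\log n$, output 0. The error is $\preceq n^{-\beta_*}$.
- If $\hat\rho\ge n^{-\epsilon}$, use the base estimator, which satisfies $\mathbb E\,d(\theta,y)^2\lesssim1/n$. Here $\theta_2\gtrsim n^{-\epsilon}$, so Lemma 2 gives risk $\preceq n^{-(1-2\epsilon)/(s-1)}$.
- Otherwise let $r$ be the integer power of two in $[2\hat\rho,4\hat\rho)$, and use the estimator below. Then $\rho\le r\le16\rho$.

At most five values of $r$ can occur. By summing over them, we may treat $r=n^{-\beta}$ as deterministic, with $\rho\le r\le16\rho$ and $\epsilon/2\le\beta\le\beta_*$.

**Step 2: weights that magnify rare meanings.** Let $t$ be the point of $[0,1]$ nearest to $\beta/b'-1/2$. It attains the minimum defining $\kappa=\kappa(\beta)$, and
$$\kappa=\min\{\beta,\,b'(t+\tfrac12)\}-b't^2/2.$$
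Put $B=n^{\kappa/2}$, so that $B\to\infty$ and $Br\le\sqrt r$. Now set
$$\ell=b'\log n,\qquad f(z)=e^{-\ell(tz+z^2/2)}.$$
The formula for $\kappa$ gives $e^{\ell t^2/2}(f(1)+r)\le2B^{-2}$. For real $z$ and complex $w$, completing the square in $\operatorname{Re}w$ gives
$$|f(z+w)|^2\le e^{\ell t^2/2}f(z)\,e^{\ell|w|^2}.\tag{11}$$

Take a reference set $R$ of $m=\lfloor\gamma n\rfloor$ answers, where $b'/b<\gamma<1$. Let $x$ be its vector of meaning proportions. Apply Lemma 5 with $I'=\Delta^2/\max\{V(p),V(q)\}$, so that $mI'=(\gamma b+o(1))\log n$.

Bound $f^{(j)}(\zeta)$ in (5) by Cauchy's estimate on the circle of radius $\sqrt{j/(mI')}$ about $\zeta$. This circle lies within $(1+\sqrt{I'})\sqrt{j/(mI')}$ of $z$. By (11) and $b'<\gamma b$, the $j$-th term of (5) is at most
$$j!\,j^{-j}e^{(1-c)j}\,e^{\ell t^2/2}f(z).$$
This is summable by Stirling's formula. Therefore $\mathbb E[f_v^2\mid Z]\lesssim e^{\ell t^2/2}f(x_{Z_v})$.

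Condition on the meanings in $R$. Except with probability $O(1/n)$, they satisfy $\max_c|x_c-\theta_c|\le n^{-1/2}\log n$. Assume this. Then $f(x_c)/f(\theta_c)=1+O(n^{-1/2}\log^2n)$, and $f(\theta_1)\lesssim f(1)$. The pairs $(Z_v,f_v)$ for $v\notin R$ are i.i.d., with
$$\mathbb Ef_v^2\lesssim e^{\ell t^2/2}(f(1)+r)\lesssim B^{-2}.$$
So the weights $\Omega_v=1+Bf_v$ have bounded second moments.

**Step 3: weighted stars.** For $k\le K$, let $T_k$ be the average of
$$\prod_{i=1}^k\Omega_{v_i}\prod_{i=2}^kX_{v_1v_i}$$
over tuples of distinct answers outside $R$. Its mean is $\sum_c[\theta_c(1+Bf(x_c))]^k$.

Disjoint tuples give independent terms. A fraction $O(n^{-j})$ of pairs of tuples share $j\ge1$ answers. Such a pair shares at most $j-1$ edges, so its covariance is $O(I'^{\,1-j})$. Since $nI'\ge1$, we get $\operatorname{Var}T_k\lesssim1/n$.

Let $G(z)=z(1+Bf(z))$, applied coordinatewise. Since $B\theta_cf(\theta_c)\lesssim1$, the mean of $T_k$ differs from $P_k(G(\theta))$ by $\preceq n^{-1/2}$.

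Choose $y\in\Theta_K$ with $y_1\ge1-r$ to minimize $\max_k|T_k-P_k(G(y))|$, and output $H(y)$. Since $\theta$ is a candidate, $D=d(G(\theta),G(y))$ satisfies $\mathbb ED^2\preceq1/n$.

**Step 4: inversion.** Let $\theta',y'$ omit the first coordinate. The first coordinates of $G(\theta)$ and $G(y)$ tend to 1, and the others are at most $2Br\to0$. The block property gives $d(G(\theta'),G(y'))\lesssim D$.

On $[0,Br]$, the map $z\mapsto G(z/B)$ has derivative at least $1/2$, and its derivatives of each fixed order are $\preceq1$. The derivatives of its inverse are therefore also $\preceq1$. Lemma 1, applied to powers of the inverse, gives $d(B\theta',By')\preceq D$. In particular $|\theta_1-y_1|\preceq D$.

Now use the identity $H(u)=B^{-1}H(Bu)+P_1(u)\log B$ and the bound $\Pi_{B\theta'}(z)\gtrsim Br\,z^{s-1}$. Lemma 2 gives
$$|H(\theta)-H(y)|\preceq D+B^{-1}\phi_{s-1}\big(D/(Br)\big).$$
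The risk is thus
$$\preceq n^{-1}+B^{-2}(nB^2r^2)^{-1/(s-1)}=n^{-1}+n^{-(1-2\beta+s\kappa(\beta))/(s-1)}.$$
The function $(1-2\beta+s\kappa(\beta))/(s-1)$ is concave in $\beta$. It equals $1/(s-1)$ at $0$ and $2\beta_*$ at $\beta_*$. So it is at least $\mathcal E(b')$ on $[0,\beta_*]$.

The three branches together give $R^*\preceq n^{-\mathcal E(b')+2\epsilon}$. Let $b'\uparrow b$ and $\epsilon\downarrow0$. ∎

## 6. Proof of Theorem 3

The upper bound is [1, Proposition 3 ("Attainment")]. It states that, for large $n$ with $n\Delta^2\le1\le N_0$, and uniformly for $\theta$ near $\theta_0$, the all-tree estimator of [1] satisfies
$$N_0\,\mathbb E_\theta(\hat H-H(\theta))^2=\mathcal V(\theta)+O\big(\Delta+\sqrt{n\Delta^2}+n^{-1}+N_0^{-1/2}\big).$$

For the lower bound, define $\theta(u)$ by $\Pi_{\theta(u)}=\Pi_{\theta_0}+u$. The roots are simple, so this is a smooth path in $\Theta_K$ near $u=0$. By (3),
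$$\frac d{du}H(\theta(u))=\int_0^\infty \frac{dt}{\Pi_{\theta(u)}(t)}.$$

Use the second channel $(q,\bar\Delta)$ with a small fixed $\bar\Delta$. For large $n$, (1) holds with $\eta=(1+C\bar\Delta)\Delta^2/\bar\Delta^2$. Apply Lemma 3 to $\theta(u)$ and $\theta(u+\mu)$. The pattern expansion of Section 3.3 gives $D_F=0$ on fewer than $K$ vertices, and $D_F\le C^{e(F)}\mu^2$ in general. So the graphs with at least $K$ edges contribute $O(n(n\eta)^K\mu^2)=o(N_0)\mu^2$.

The remaining graphs are the $\binom nKK^{K-2}$ trees on $K$ vertices. On such a tree, by (2), the two probabilities of each pattern differ by exactly $K\mu\bar\Delta^{K-1}$. The reciprocals of the pattern probabilities sum to at most $(1/q+1/(1-q-\bar\Delta))^{K-1}$.

Divide by $\mu^2/2$ and let $\mu\to0$. Uniformly for small $u$, the Fisher information of the verdicts is at most
$$N_0\Big[\frac{K^K(1+O(\bar\Delta))}{K!\,(q(1-q))^{K-1}}+o(1)\Big].$$

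The van Trees inequality [12] bounds the Bayes risk below by the squared prior mean of $dH/du$, divided by the sum of the mean Fisher information and the prior's information. Take a squared-cosine prior on $|u|\le ch_n$. Its information is $O(h_n^{-2})=o(N_0)$. Letting $n\to\infty$ and then $\bar\Delta\to0$ gives the lower bound $\mathcal V(\theta_0)$. ∎
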